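# Strong formality of unimodular arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which unimodular hyperplane arrangements, and in particular which graphic arrangements, have strongly formal complement in the sense of Kohno and Pajitnov. They are exactly the arrangements assembled from circuits and single hyperplanes by direct sums and parallel connections. For every other unimodular arrangement we write down, in terms of twisted logarithmic forms, a non-vanishing triple Massey product on a finite abelian cover.

**Contents.** 1. Introduction. 2. Twisted forms and products of pairs of pants. 3. Logarithmic forms and Massey products. 4. From thetas to unimodular arrangements. 5. Applications and extensions. 6. Appendix.

## 1. Introduction

Let $M$ be the complement of a complex hyperplane arrangement. By work of Arnold and Brieskorn [Br], the forms $\operatorname{dlog}z$ attached to the hyperplanes generate an algebra which maps isomorphically to $H^*(M,\mathbb C)$, so $M$ is formal. Kohno and Pajitnov [KP] call a manifold *strongly formal* if its de Rham algebra with coefficients in all rank one local systems at once is formal, and they prove that compact Kähler manifolds have this property. Some arrangement complements have it and some do not, and the problem is to decide which.

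In this paper we solve the problem for all unimodular arrangements. This class contains the graphic arrangement of every graph. The answer is combinatorial, and it can also be read off from the formality of a single explicit finite cover. Our main obstruction applies to arbitrary arrangements, but we do not obtain a classification outside the unimodular class.

### 1.1. Relation to previous work

Narkawicz [Na] found a non-vanishing twisted triple Massey product on the rank three braid arrangement, which is the graphic arrangement of $K_4$. Zuber [Zu] found the first arrangement with non-formal Milnor fiber; further examples are in [S2].

The closest earlier work is Suciu's [S1]. He shows that strong formality implies formality of all finite abelian covers, and that the converse fails for general spaces. He also shows that generic arrangements are strongly formal, and that a localization of type $K_4$ obstructs strong formality. For *chordal* graphs he proves that $K_4$ is the only obstruction.

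The obstructions just listed occur in cohomological degree one. We find a second kind, in higher degree, which is present already for $K_{2,3}$, where the fundamental group is abelian. We then prove that the two kinds together account for every failure of strong formality among unimodular arrangements. Sections 2.3 and 3.4 are variants of results of [S1] and [Na]. We include their proofs because we need versions for finite covers.

### 1.2. Idea of proof and structure of paper

On the complement of a circuit, all twisted cohomology lies in the top degree and is represented by holomorphic forms. These forms multiply to zero with every logarithmic form of positive degree. Hence the Arnold–Brieskorn argument extends to all local systems at once, and then to products. This is carried out in Section 2.

The central section is Section 3. Suppose that three circuits overlap like the three cycles of a theta graph. We use the three corresponding relations among logarithmic forms to write down a Massey product, and we show that it does not vanish by means of two observations.

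1. The product has a non-zero period over a cycle lying near a corner of the boundary.
2. Pairing the indeterminacy with this cycle gives periods over two smaller cycles. Each of these bounds, because of a vanishing theorem on a boundary stratum.

Section 4 shows that a binary matroid containing neither obstruction is built from circuits. Section 5 contains examples, and the Appendix proves the vanishing theorem.

### 1.3. The main theorems

An *arrangement* of rank $r$ is a finite family $(z_e)_{e\in E}$ of pairwise non-proportional non-zero linear forms spanning the dual of $V=\mathbb C^r$. We write $M\subset V$ and $U\subset\mathbb P(V)$ for the complements of the hyperplanes, and we regard $E$ as a matroid (see [Ox] for terminology). The arrangement is *unimodular* if it is given by the columns of a totally unimodular matrix. We only use that its matroid is then binary.

Suppose that $E=E'\cup E''$ and $E'\cap E''=\{e\}$, with $\operatorname{rk}E=\operatorname{rk}E'+\operatorname{rk}E''-1$. Then $E$ is the *parallel connection* of $E'$ and $E''$. A *ring matroid* is one obtained from single elements and circuits by direct sums and parallel connections. The name follows the ring graphs of [GRV].

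For $k\ge1$, the $k$-dimensional *pair of pants* is
$$P_k=\{[z_0:\dots:z_{k+1}]\ :\ \textstyle\sum z_i=0,\ \text{all } z_i\neq0\}.$$
Let $M_N$ be the cover of $M$ with deck group $H_1(M,\mathbb Z/N)$.

**Theorem 1.1.** *Consider a unimodular arrangement of rank $r$, and fix $N\ge\max(3,2^{r-2})$. The following are equivalent.*

1. *$M$ is strongly formal.*
2. *Every connected finite cover of $M$ is formal.*
3. *$M_N$ is formal.*
4. *All triple Massey products in $H^*(M_N,\mathbb C)$ vanish.*
5. *$E$ is a ring matroid.*
6. *$M$ is isomorphic to a product of copies of $\mathbb C^*$ and pairs of pants.*

**Corollary 1.2.** *The graphic arrangement of a finite simple graph has strongly formal complement if and only if each block with more than one edge can be assembled from cycles by repeatedly gluing two graphs along a single edge.*

The new obstruction is as follows. A *theta* in a matroid is a triple of disjoint non-empty sets $C_1,C_2,C_3$ whose pairwise unions are circuits and whose total union has nullity two. We call it *bare* if all three sets have at least two elements and $C_1$ is a flat. For example, three internally disjoint paths of length at least two with the same ends form a bare theta in a graph, provided that one of them is an induced path.

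**Theorem 1.3.** *Suppose that an arrangement, not necessarily unimodular, contains a bare theta. Put $k=|C_1|+|C_2|-2$. For every $N\ge2^k$, some $N$-fold cyclic cover of $M$ carries a non-vanishing triple Massey product. Moreover, $M$ is not strongly formal.*

## 2. Twisted forms and products of pairs of pants

### 2.1. The algebra of twisted forms

Formality will always be over $\mathbb C$. Let $Y$ be a connected manifold with the homotopy type of a finite complex, and let $\rho:H_1(Y,\mathbb Z)\to\mathbb C^*$ be a character. Write $A(Y,\rho)$ for the complex of smooth forms on the universal abelian cover which transform by $\rho$, and $H^*(Y,\rho)$ for its cohomology. For a group $\Gamma$ of characters,
$$A_\Gamma(Y)=\bigoplus_{\rho\in\Gamma}A(Y,\rho)$$
is a commutative dg algebra. If $\Gamma$ is finite, it is the de Rham algebra of the corresponding cover. We say that $Y$ is *strongly formal* if $A_\Gamma(Y)$ is formal when $\Gamma$ is the group of all characters.

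Let $a_i\in A(Y,\rho_i)$, for $i=1,2,3$, be closed forms with $a_1\wedge a_2=d\eta$ and $a_2\wedge a_3=0$. Up to sign, the *twisted Massey product* $\langle a_1,a_2,a_3\rangle$ is the class of $\eta\wedge a_3$ modulo the indeterminacy
$$a_1\cdot H^*(Y,\rho_2\rho_3)+H^*(Y,\rho_1\rho_2)\cdot a_3. \tag{2.1}$$

**Lemma 2.1.** *Suppose that this product does not vanish.*

1. *If $\Gamma$ contains the $\rho_i$, then $A_\Gamma(Y)$ has a non-vanishing triple Massey product, and so is not formal.*
2. *If $\pi:Y'\to Y$ has a section up to homotopy, then the pulled back product on $Y'$ does not vanish.*

*Proof.* The indeterminacy in $A_\Gamma(Y)$ is graded by $\Gamma$, and its component in degree $\rho_1\rho_2\rho_3$ is (2.1). This proves (1). For (2), if the product vanished on $Y'$, pulling back along the section would show that it vanishes on $Y$. ∎

### 2.2. Arrangement complements

We use the following standard facts.

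1. There is an isomorphism $M\cong U\times\mathbb C^*$.
2. If $X\subset E$ is a flat, the projection from $M$ to the complement of the arrangement $(z_e)_{e\in X}$ has a section up to homotopy. It is obtained from a small ball around a general point of $\bigcap_{e\in X}\ker z_e$.
3. For a direct sum, $M\cong M'\times M''$. For a parallel connection along $e$, setting $z_e=1$ gives $U\cong U'\times U''$; see [EF].
4. If $E$ is a circuit with $k+2$ elements, then $U\cong P_k$. By Hattori [Ha], $P_k$ is homotopy equivalent to the $k$-skeleton of the standard cell structure on $(S^1)^{k+1}$. Hence $\pi_1(P_k)$ is abelian for $k\ge2$, and
$$H^j(P_k,\rho)=0\quad\text{for }\rho\neq1,\ j\neq k. \tag{2.2}$$

By (1), (2) and Lemma 2.1, it is enough to find a non-vanishing Massey product on the projective complement of a flat.

### 2.3. Formality of products of pairs of pants

**Proposition 2.2.** *A finite product of copies of $\mathbb C^*$ and pairs of pants is strongly formal, and all its connected finite covers are formal.*

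*Proof.* Let $B_1$ be the algebra generated by the forms $\operatorname{dlog}(z_i/z_j)$ on $P_k$. It maps isomorphically to $H^*(P_k,\mathbb C)$ by [Br]. Since $P_k$ is Stein, for each $\rho\neq1$ we can choose a space $B_\rho$ of twisted holomorphic $k$-forms mapping isomorphically to $H^k(P_k,\rho)$.

Holomorphic forms of degree greater than $k$ vanish. So $\bigoplus_\rho B_\rho$ is a subalgebra with zero differential, and by (2.2) its inclusion into the algebra of all twisted forms is a quasi-isomorphism. For $\mathbb C^*$ we use the span of $1$ and $\operatorname{dlog}z$, since non-trivial characters have no cohomology. The Künneth formula now gives strong formality of products.

Next let $Y\to P_k$ be a connected finite Galois cover with group $G$. The non-invariant part of $H^*(Y,\mathbb C)$ lies in degree $k$. This is clear for $k=1$, and follows from fact (4) for $k\geq2$. Choose a $G$-stable space of holomorphic $k$-forms mapping isomorphically to this part, and add it to $B_1$. We obtain a $G$-stable subalgebra $B_Y$ with zero differential, whose inclusion is a quasi-isomorphism. For a cover of $\mathbb C^*$, take $B_Y=\langle1,\operatorname{dlog}z\rangle$.

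Any connected finite cover of a product has the form $(\prod Y_i)/H$, where each $Y_i$ is a Galois cover of a factor, with group $G_i$, and $H\subset\prod G_i$. The algebra $(\bigotimes B_{Y_i})^H$ has zero differential and maps quasi-isomorphically to the de Rham algebra of this cover. ∎

## 3. Logarithmic forms and Massey products

### 3.1. The forms attached to a theta

Let $(C_1,C_2,C_3)$ be a bare theta. After passing to the flat that it spans, we may assume that it spans $E$. The linear relations among its forms make up a two-dimensional space containing the three circuit relations. We can therefore rescale the forms so that
$$\sum_{e\in C_1}z_e=\sum_{e\in C_2}z_e=\sum_{e\in C_3}z_e=:w. \tag{3.1}$$
These equations generate all the relations. Put $T_i=(\mathbb C^*)^{C_i}/\mathbb C^*$, a torus of dimension $|C_i|-1$. There are natural maps $U\to T_i$. By (3.1), the function $w/z_e$ is pulled back from $T_i$ whenever $e\in C_i$.

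Write $C_3=\{f_1,\dots,f_s\}$. For $i=1,2$, choose distinct elements $e_i,e_i'\in C_i$ and put $D_i=C_i\setminus\{e_i,e_i'\}$. Define
$$t=\frac{z_{e_1}}{z_{e_2}},\qquad q_s=\frac{z_{f_s}}{z_{e_1}},\qquad q_j=\frac{z_{f_j}}{z_{f_{j+1}}}\quad(j<s),$$
$$y=\operatorname{dlog}t,\qquad x=\operatorname{dlog}q_s,\qquad m=\operatorname{dlog}q_1\wedge\dots\wedge\operatorname{dlog}q_{s-1}.$$

Choose rational numbers $a_e$, for $e\in C_1\cup C_2$, with $\sum_{e\in C_i}a_e=0$ for $i=1,2$. Put
$$\beta_i=\prod_{e\in C_i}z_e^{a_e}\cdot\bigwedge_{e\in D_i}\operatorname{dlog}(z_e/z_{e_i}).$$
This is a holomorphic form on $T_i$, twisted by a character $\rho_i$ of finite order. Let $\rho=\rho_1\rho_2$. Note that $d\beta_1$, $d\beta_2$ and $m$ are holomorphic forms of top degree on $T_1$, $T_2$ and $T_3$ respectively.

**Lemma 3.1.** *We have*
$$y\wedge d\beta_1\wedge d\beta_2=0,\qquad m\wedge x\wedge d\beta_1=0,\qquad m\wedge(x+y)\wedge d\beta_2=0.$$

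*Proof.* It is enough to check this where $w\neq0$. For $e\in C_i$ and $f\in C_j$ we have
$$\operatorname{dlog}(z_e/z_f)=\operatorname{dlog}(z_e/w)-\operatorname{dlog}(z_f/w).$$
The first term on the right is pulled back from $T_i$ and the second from $T_j$. So both are killed by the product of top-degree forms on $T_i$ and $T_j$. Apply this to $y$, to $x$, and to $x+y=\operatorname{dlog}(z_{f_s}/z_{e_2})$. ∎

Set
$$c=y\wedge\beta_1\wedge d\beta_2,\qquad \eta=m\wedge x\wedge\beta_1\wedge\beta_2 .$$
The first identity of the lemma gives $dc=0$, and the other two give $d\eta=\pm m\wedge c$. Clearly $c\wedge y=0$. So the twisted Massey product $\langle m,c,y\rangle$ is defined, and up to sign it is represented by
$$\Theta=\operatorname{dlog}q_1\wedge\dots\wedge\operatorname{dlog}q_s\wedge\operatorname{dlog}t\wedge\beta_1\wedge\beta_2. \tag{3.2}$$

### 3.2. Boundary strata and periods

The forms of the theta other than $z_{e_1'}$ and $z_{e_2'}$ are a basis of $V^*$. We therefore have coordinates on $U$ given by $t$, the $q_j$, and
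$$u_e=z_e/z_{e_1}\quad(e\in D_1),\qquad v_e=z_e/z_{e_2}\quad(e\in D_2).$$
Set $z_{e_2}=1$ and expand an arbitrary form $z_e$ of the arrangement in this basis. There are three cases.

1. Suppose $z_e$ lies in the span of $C_3$, and let $j$ be the largest index for which $z_{f_j}$ occurs. Then $z_e=t\,q_j\cdots q_s\,g_e$, where $g_e$ is a polynomial in $q_1,\dots,q_{j-1}$ with non-zero constant term.
2. Suppose $z_e$ lies in the span of $C_1\cup C_3$ but not of $C_3$. Then $z_e=t\,g_e$, where $g_e$ is a polynomial in $q$ and $u$. Its restriction to $q_s=0$ is a non-zero affine function of $u$.
3. Otherwise put $g_e=z_e$. Its restriction to $t=0$ is a non-zero affine function of $v$.

Let $\widetilde U$ be the open subset of affine space, with coordinates $(q,t,u,v)$, on which all $g_e$ are non-zero. Then $U$ is the complement in $\widetilde U$ of the divisor $t\,q_1\cdots q_s=0$.

The elements of $C_1$ fall under case (2), and those of $C_2$ under case (3). Since $\sum_{C_1}a_e=0$, we have $\prod_{C_i}z_e^{a_e}=\prod_{C_i}g_e^{a_e}$. Thus $\rho_i$ and $\beta_i$ extend to $\widetilde U$.

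We use three strata of $\widetilde U$.

- The locus $q_1=\dots=q_s=t=0$ is a product $U_1\times U_2$. Here $U_1$ and $U_2$ are Zariski open subsets of the $u$-space and the $v$-space.
- The locus $q_1=\dots=q_{s-1}=0$, $\,q_st\neq0$ is the projective complement $U'$ of the arrangement induced on the subspace $z_{f_1}=\dots=z_{f_{s-1}}=0$.
- The locus $t=0$, $\,q_1\cdots q_s\neq0$ is $U''\times U_2$, where $U''$ is the projective complement of the flat spanned by $C_1\cup C_3$.

**Proposition 3.2.** *Assume the following.*

- **(V1)** *For $i=1,2$, the restriction of $\beta_i$ to $U_i$ has non-zero class in $H^{|D_i|}(U_i,\rho_i)$.*
- **(V2)** *$H^{k-1}(U',\rho)=0$.*
- **(V3)** *$H^{|C_1|-1}(U'',\rho_1)=0$.*

*Then $\langle m,c,y\rangle$ does not vanish.*

*Proof.* All chains below are compact and have coefficients in the dual local system. By (V1), choose cycles $\sigma_i$ in $U_i$, of dimension $|C_i|-2$, with $\int_{\sigma_i}\beta_i\neq0$. Choose $\varepsilon>0$ so that $\widetilde U$ contains the product of the polydisc $|q_j|,|t|\le\varepsilon$ with a neighborhood of the support of $\sigma_1\times\sigma_2$. The local system on this product is pulled back from the second factor.

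For a subset $I\subset\{q_1,\dots,q_s,t\}$, let $Z_I$ be the product of $\sigma_1\times\sigma_2$ with the following torus: the coordinates in $I$ run over circles of radius $\varepsilon$, and the others equal $\varepsilon$. This is a cycle in $U$. Its class does not change if we shrink some of the radii. Let $Z$ be the cycle for the full set $I$.

By (3.2) and the Cauchy formula,
$$\int_Z\Theta=\pm(2\pi i)^{s+1}\int_{\sigma_1}\beta_1\int_{\sigma_2}\beta_2\neq0.$$
For a closed $\rho$-twisted form $h$ of the appropriate degree, the Künneth formula gives
$$\int_Z h\wedge y=\pm2\pi i\int_{Z_{\{q_1,\dots,q_s\}}}h,\qquad \int_Z m\wedge h=\pm(2\pi i)^{s-1}\int_{Z_{\{q_s,t\}}}h. \tag{3.3}$$
It remains to show that the two cycles on the right bound in $U$. The indeterminacy (2.1) then pairs to zero with $Z$, while $\Theta$ does not.

The cycle
$$\{q_1=\dots=q_{s-1}=0,\ |q_s|=\varepsilon,\ t=\varepsilon\}\times\sigma_1\times\sigma_2$$
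lies in $U'$ and has dimension $k-1$. By (V2) it bounds a chain $B'$ in $U'$. For small $\delta$, the product of $B'$ with the torus $|q_1|=\dots=|q_{s-1}|=\delta$ lies in $U$. Its boundary represents $\pm Z_{\{q_1,\dots,q_s\}}$.

The cycle
$$\{q_1=\dots=q_{s-1}=\varepsilon,\ |q_s|=\varepsilon\}\times\sigma_1$$
lies in $U''$ and has dimension $|C_1|-1$. By (V3) it bounds a chain $B''$ in $U''$. For small $\delta$, the chain $B''\times\sigma_2\times\{|t|=\delta\}$ lies in $U$. Its boundary represents $\pm Z_{\{q_s,t\}}$. ∎

### 3.3. Choice of exponents

*Proof of Theorem 1.3.* There are $k$ elements of $C_1\cup C_2$ other than $e_1'$ and $e_2'$. Give them the exponents
$$1/N,\ 2/N,\ 4/N,\ \dots,\ 2^{k-1}/N$$
in any order, and determine $a_{e_i'}$ by $\sum_{C_i}a_e=0$. Then $\rho$ has order $N$, and $-1<a_{e_i'}<0$.

For $R\subset C_1\cup C_2$, the number $N\sum_Ra_e$ is a signed sum of distinct powers of two, of absolute value less than $N$. Such a sum is non-zero unless it is empty. Hence
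$$\sum_{e\in R}a_e\in\mathbb Z\iff R\in\{\emptyset,\ C_1,\ C_2,\ C_1\cup C_2\}. \tag{3.4}$$
We check the three conditions of Proposition 3.2.

*(V1).* Up to a non-zero constant, the restriction of $\beta_1$ to $U_1$ is
$$\Bigl(1+\sum u_e\Bigr)^{a_{e_1'}}\prod_{e\in D_1}u_e^{a_e-1}\bigwedge_{e\in D_1} du_e .$$
If $D_1$ is empty, this is a non-zero constant on a point.

Otherwise its singularities in projective space lie on a normal crossings divisor. The exponents along the components are $a_{e_1'}$, the numbers $a_e-1$, and $a_{e_1}-1$ at infinity. All of these exceed $-1$, so the form is square integrable. On the finite cover of $U_1$ defined by $\rho_1$, it therefore extends to a non-zero holomorphic form on a smooth normal crossings compactification. Global logarithmic forms on such a compactification inject into the cohomology of the open part [De, 3.2.13–3.2.14]. So the class of $\beta_1$ is non-zero. The same argument applies to $\beta_2$.

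*(V2).* On $U'$ we have $w=z_{f_s}\neq0$. After setting $w=1$, a point of $U'$ is given by the numbers $(z_e)_{e\in C_1\cup C_2}$, subject to $\sum_{C_1}z_e=\sum_{C_2}z_e=1$. Hence $U'\to T_1\times T_2$ is an open immersion into a torus of dimension $k$. By (3.4), Lemma 6.1(1) of the Appendix applies and gives (V2).

*(V3).* The map $U''\to T_1$ is the restriction of a linear projection, so it is smooth. Each fiber is obtained from an affine space by removing the zero sets of the forms outside $C_1$. Since $C_1$ is a flat, none of these forms vanishes identically on the affine space. So the fibers are non-empty and connected, and Lemma 6.1(2) gives (V3).

Thus $\langle m,c,y\rangle$ does not vanish. It involves only $\rho$ and the trivial character, and Lemma 2.1 completes the proof. ∎

### 3.4. The braid arrangement

**Proposition 3.3.** *For every $N\ge3$, the projective complement of the graphic arrangement of $K_4$ has a non-vanishing twisted triple Massey product whose characters have order dividing $N$.*

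*Proof.* Let $P=\mathbb C\setminus\{0,1\}$. The projective complement is
$$U=\{(x_1,x_2)\in P\times P\ :\ x_1\neq x_2\}.$$
Put $a=1/N$, and let
$$p_i=\operatorname{dlog}x_i,\qquad p_i'=\operatorname{dlog}(1-x_i),\qquad \omega=\operatorname{dlog}(x_1-x_2),$$
$$\xi_1=(x_1(1-x_1))^{a},\qquad \xi_2=(x_2(1-x_2))^{-a}.$$
The form $\alpha_i=\xi_ip_i$ is closed, and is twisted by a non-trivial character $\rho_i$ of the $i$-th factor. Its period over the Pochhammer contour is a non-zero multiple of $\Gamma(\pm a)\Gamma(1\pm a)/\Gamma(1\pm2a)$, which is non-zero. So $\alpha_i$ spans the one-dimensional space $H^1(P,\rho_i)$.

We have $(p_1-p_2)\wedge\omega=p_1\wedge p_2$ and $(p_1'-p_2')\wedge\omega=p_1'\wedge p_2'$. These relations give
$$(p_1+p_1'-p_2-p_2')\wedge(\omega-p_1'+p_2)=2\,p_1\wedge p_2 .$$
Hence $\alpha_1\wedge\alpha_2=d\eta$, where
$$\eta=\frac{1}{2a}\,\xi_1\xi_2\,(\omega-p_1'+p_2).$$
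Since $\alpha_2\wedge p_2=0$, the product $\langle\alpha_1,\alpha_2,p_2\rangle$ is represented by $\eta\wedge p_2$. The character $\rho_1\rho_2$ is trivial on the diagonal. The residue of $\eta\wedge p_2$ there is a non-zero multiple of $p_2\in H^1(P,\mathbb C)$, so $\eta\wedge p_2$ is not exact.

To compute the indeterminacy, use the Gysin sequence of the diagonal:
$$0\to H^1(P\times P,\chi)\to H^1(U,\chi)\to H^0(P,\chi|_{\rm diag})\to H^2(P\times P,\chi)\to H^2(U,\chi).$$
For $\chi=\rho_2$ it shows that $H^1(U,\rho_2)$ is spanned by $\alpha_2$, which is killed by $\alpha_1$.

For $\chi=\rho_1\rho_2$, the first group is zero by the Künneth formula. The class $\alpha_1\alpha_2$ is non-zero on $P\times P$ and zero on $U$, so the map out of the one-dimensional group $H^0$ is injective. Hence $H^1(U,\rho_1\rho_2)=0$, and the indeterminacy is zero. ∎

## 4. From thetas to unimodular arrangements

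The remaining step is combinatorial. For graphs it is closely related to the structure theorems of [CCKV] and [GRV].

**Proposition 4.1.** *A simple binary matroid with no bare theta, and with no restriction isomorphic to the cycle matroid of $K_4$, is a ring matroid.*

*Proof.* View $E$ as a set of non-zero vectors over $\mathbb F_2$. A *cycle* is a subset with sum zero, and cycles are added by symmetric difference. The hypotheses pass to flats, and we argue by induction on $|E|$.

*Step 1. For every theta, the common sum $w$ of the three sets $C_i$ belongs to $E$.*

This is clear if some $C_i$ is a single element. Otherwise $C_1$ is not a flat, so some $g\in E$ is the sum of a subset $S\subset C_1$ with $|S|\ge2$. If $S=C_1$, we are done. If not, note that $g\notin C_2\cup C_3$, because $C_1\cup C_2$ and $C_1\cup C_3$ are circuits. Replacing $S$ by $g$ gives a theta with the same sum and a smaller first set. We conclude by induction on $|C_1|$.

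*Step 2. Labels.*

If $E$ has no circuits, it is a direct sum of single elements. Otherwise let $C$ be a circuit of minimal size. It is a flat, since any further element in its span would lie in a smaller circuit. We may assume $E\neq C$.

Let $K$ be a connected component of the contraction $E/C$. For a cycle $D\subset K$ of $E/C$, define its *label* $\lambda(D)$ to be the sum of $D$ in $E$. The label lies in the span of $C$ and is additive in $D$.

Suppose that $D$ is a circuit of $E/C$ with $\lambda(D)\neq0$. Then $\lambda(D)$ is the sum of a non-empty proper subset $S\subset C$, and $(S,C\setminus S,D)$ is a theta in $E$. By Step 1, $\lambda(D)$ lies in $E$. Since $C$ is a flat, $\lambda(D)\in C$.

*Step 3. The labels of cycles in $K$ take at most one non-zero value.*

Suppose not. The fundamental circuits of any basis $B$ of $K$ in $E/C$ span the cycles, so two of them have distinct non-zero labels. Since $K$ is connected, these two are joined by a chain $D_0,\dots,D_l$ of fundamental circuits in which consecutive members meet. Choose $B$ and such a chain with $l$ minimal.

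Suppose $l\ge2$. By minimality, $\lambda(D_1)=0$, and $D_0$ is disjoint from $D_2,\dots,D_l$. Exchange an element of $D_0\cap D_1$ for the element of $D_1\setminus B$. Then $D_0+D_1,D_2,\dots,D_l$ are fundamental circuits of the new basis. They form a shorter chain with the same labels at its ends, which is impossible. So $l=1$.

Put
$$Q_1=D_0\cap D_1,\qquad Q_2=D_0\setminus D_1,\qquad Q_3=D_1\setminus D_0.$$
These sets form a theta in $E/C$. Its three circuits have labels $e=\lambda(D_0)$, $e'=\lambda(D_1)$ and $e+e'$. All three lie in $C$ by Step 2.

Let $p$ be the sum of $Q_1$. It lies outside the span of $C$, since $Q_1$ is a non-empty proper subset of the circuit $D_0$. The triple $(Q_1,\ Q_2\cup\{e\},\ Q_3\cup\{e'\})$ is a theta in $E$, so $p\in E$ by Step 1. By symmetry, the sums $p+e$ and $p+e'$ of $Q_2$ and $Q_3$ also lie in $E$. The six vectors
$$e,\quad e',\quad e+e',\quad p,\quad p+e,\quad p+e'$$
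form the cycle matroid of $K_4$, a contradiction.

*Step 4. Decomposition.*

Choose $e\in C$ such that all labels lie in $\{0,e\}$. Put $E'=K\cup\{e\}$ and $E''=E\setminus K$. Suppose that the sum of some $D\subset K$ lies in the span of $E''$. Since $K$ is a component of $E/C$, the set $D$ is a cycle of $E/C$, and so its sum is $0$ or $e$.

The spans of $E'$ and $E''$ therefore meet in $\{0,e\}$. It follows that $E'$ and $E''$ are proper flats and that $E$ is their parallel connection. Both are ring matroids by induction. ∎

*Proof of Theorem 1.1.* The implication (5)⇒(6) follows from Section 2.2. Proposition 2.2 gives (6)⇒(1) and (6)⇒(2). The implications (2)⇒(3)⇒(4) are immediate.

Suppose that (5) fails. By Proposition 4.1, $E$ contains a bare theta or a copy of the matroid of $K_4$.

A bare theta has rank $k+|C_3|$. So $k\le r-2$ and $N\geq 2^k$, and the proof of Theorem 1.3 applies.

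A copy of $K_4$ is a flat. Indeed, a seventh element in its span would give the Fano matroid, which has no complex realization. So Proposition 3.3 applies.

In both cases $M$ has a non-vanishing twisted Massey product whose characters have order dividing $N$. By Lemma 2.1, both (1) and (4) fail. ∎

*Proof of Corollary 1.2.* The cycle matroid of a graph is the direct sum of the matroids of its blocks, and gluing along an edge is parallel connection. So the stated condition gives a ring matroid.

Conversely, parallel connection distributes over direct sums. Hence each connected component of a ring matroid is a single element, a circuit, or a parallel connection of two smaller connected ring matroids. In the last case, the two corresponding subgraphs are connected, and the rank formula shows that they share exactly two vertices. These are the ends of the common edge. We conclude by induction. ∎

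## 5. Applications and extensions

### 5.1. A non-formal double cover

The smallest bare theta is the graph $K_{2,3}$, for which $|C_1|=|C_2|=|C_3|=2$. Here we can improve on the bound in Theorem 1.3.

**Corollary 5.1.** *The complement of the graphic arrangement of $K_{2,3}$ has a non-formal double cover.*

*Proof.* Take $a_{e_i}=1/2$ and $a_{e_i'}=-1/2$. The spaces $U_1$ and $U_2$ are points, so (V1) holds. We have $U'\cong P_1\times P_1$, with non-trivial character on each factor. We also have $U''\cong P_2$, with non-trivial character. So (V2) and (V3) follow from (2.2), and Proposition 3.2 applies. ∎

A graph with no triangles has an arrangement whose generic plane section has only double points. By the Zariski–Lefschetz theorem and [Ha], its fundamental group is abelian. So all finite covers in this example are $1$-formal, and no invariant of their fundamental groups detects the obstruction.

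### 5.2. Milnor fibers

The Milnor fiber $\{\prod z_e=1\}$ is the cyclic cover of $U$ attached to the characters with the same monodromy around every hyperplane. Following Denham and Suciu [DS], we use parallel connections to turn the character of Corollary 5.1 into one of these.

**Corollary 5.2.** *There is a bipartite graph with $9$ vertices and $12$ edges whose graphic arrangement has non-formal Milnor fiber.*

*Proof.* Glue a $4$-cycle onto each of the edges $f_1$ and $f_2$ of $K_{2,3}$. The new projective complement is $U\times P_2\times P_2$, where $U$ is that of $K_{2,3}$. The character with all twelve monodromies equal to $-1$ has the form $\rho\boxtimes\psi$. Here $\rho$ is the character of Corollary 5.1, and $\psi$ is non-trivial on each copy of $P_2$.

Since $P_2$ has Euler characteristic $1$, (2.2) gives $H^4(P_2\times P_2,\psi)\neq0$. Choose a closed $\psi$-twisted $4$-form $\phi$ and a cycle $\tau$ with $\int_\tau\phi\neq0$. The product $\langle m,c\wedge\phi,y\rangle$ is represented by $\pm\Theta\wedge\phi$, which has non-zero period over $Z\times\tau$. As in (3.3), the indeterminacy pairs to zero with $Z\times\tau$. Now apply Lemma 2.1. ∎

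### 5.3. Further questions

The bound on $N$ in Theorem 1.1 comes from our choice of exponents, and Corollary 5.1 shows that it is not always optimal.

**Question 5.3.** Does Theorem 1.1 hold for every $N\ge3$?

Condition (5) is not necessary outside the unimodular class, as the generic arrangements of [S1] show.

**Question 5.4.** Is strong formality of an arbitrary arrangement complement determined by its matroid?

## 6. Appendix

We prove the vanishing statement used in Section 3.3. It is an explicit form of generic vanishing on a torus [GL], and the proof uses the clean extension argument of [EV].

Let $U$ be the projective complement of a family of non-zero forms $(z_e)_{e\in E}$ spanning $V^*$. Here we allow proportional forms. Let $S_1,\dots,S_l\subset E$ be disjoint sets with at least two elements each, and let $S$ be their union. Put
$$T=\prod_i(\mathbb C^*)^{S_i}/\mathbb C^*,\qquad d=\dim T,$$
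and let $g:U\to T$ be the natural map. Choose rational numbers $(a_e)_{e\in S}$ with sum zero on each $S_i$. Let $L$ be the rank one local system on $T$ attached to $\prod z_e^{a_e}$.

**Lemma 6.1.** *Suppose that for $R\subset S$, the sum $\sum_Ra_e$ is an integer only when $R$ is a union of some of the $S_i$.*

1. *If $g$ is smooth, then $H^j(U,g^*L)=0$ for $j<d$.*
2. *If in addition $g$ is surjective with connected fibers, then $H^d(U,g^*L)=0$.*

*Proof.* Let $j_U:U\to X$ be the maximal wonderful compactification [DP]. Its boundary has normal crossings, with one component $D_G$ for each non-empty proper flat $G$. Two components meet only if their flats are comparable. The order of $z_e/z_f$ along $D_G$ is $1_G(e)-1_G(f)$.

Call $G$ *split* if $G\cap S$ is not a union of some of the $S_i$. Let $W\subset X$ be the complement of the divisors of the split flats. The coordinate functions of $g$ are units on $W$, so $g$ extends to $\bar g:W\to T$.

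We claim that $\bar g$ is proper. Let $p\in D_G$ with $G$ split. Choose $e\in G$ and $f\notin G$ in the same $S_i$. Every flat $G'$ with $p\in D_{G'}$ is comparable to $G$, so $1_{G'}(e)\ge1_{G'}(f)$. Thus $z_e/z_f$ is regular at $p$ and vanishes there. The image of any sequence in $W$ tending to $p$ therefore leaves every compact subset of $T$. Since $X$ is compact, this proves the claim.

By hypothesis, $g^*L$ has non-trivial monodromy around the divisor of every split flat. Hence the stalks of $Rj_{U*}g^*L$ vanish on $X\setminus W$. Writing $K=Rg_*g^*L$, we obtain
$$H^*(U,g^*L)=H_c^*\bigl(W,\ Rj_{U*}g^*L|_W\bigr)=H_c^*(T,K). \tag{6.1}$$

We now use two facts about the perverse $t$-structure [BBD, §4.1 and 4.2.4–4.2.5].

- On an affine variety, a complex in ${}^pD^{\ge n}$ has $H_c^j=0$ for $j<n$.
- If $g$ is smooth and $F$ is perverse, then $Rg_*g^*F$ lies in ${}^pD^{\ge0}$. If $g$ is also surjective with connected fibers, then $F\to{}^pH^0(Rg_*g^*F)$ is an isomorphism.

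The complex $L[d]$ is perverse, so $K\in{}^pD^{\ge d}$. Together with (6.1), this proves (1).

In case (2), the cone of $L\to K$ lies in ${}^pD^{\ge d+1}$, so its $H_c^d$ vanishes. Also $H_c^*(T,L)=0$, because $L$ is a non-trivial rank one local system on a torus. Hence $H_c^d(T,K)=0$, and (2) follows from (6.1). ∎
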